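\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dd}[2]{i\partial #1\wedge\bar\partial #2}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\begin{document}
\title{{\bf Small Eigenvalues of Degenerating K\"ahler-Einstein Manifolds:}\\
{\Large\bf The Stable Case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the small eigenvalues of the K\"ahler-Einstein Laplacian along every stable degeneration of canonically polarized manifolds. If the central fibre has $N$ components, exactly $N-1$ nonzero eigenvalues have order $1/|\log|t||$. Their leading coefficients are the eigenvalues of a graph weighted by intersection numbers. In the normal crossing case we also find the limit of every eigenvalue, and show that the threshold $1/4$ known for curves holds in all dimensions.
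\end{abstract}

\section{Introduction}

By the solution of the Calabi conjecture due to Aubin and Yau (\cite{Au,Y1}), a compact complex manifold with ample canonical bundle carries exactly one K\"ahler metric with ${\rm Ric}(\omega)=-\omega$. The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of its Laplacian on functions are therefore invariants of the complex structure, and one would like to read their behaviour from algebraic geometry. For curves this is classical. When a hyperbolic surface degenerates to a stable curve with $N$ components, $N-1$ eigenvalues tend to zero. By Schoen-Wolpert-Yau (\cite{SWY}) and Masur (\cite{Ma}) they have order $1/|\log|t||$, where $t$ is the parameter of the family. Burger (\cite{Bu}) computed their leading terms from a weighted graph, and Colbois-Courtois (\cite{CC}) proved the convergence of the spectrum below $1/4$.

In dimension $n$, the families that arise in compactifying the moduli space are the {\it stable degenerations} (\cite{Kol}). Such a family is a flat projective map $\pi:\X\to B$ from a normal space to a disc with the following properties. The divisor $K=K_{\X/B}$ is ${\bf Q}$-Cartier and relatively ample, $X_t=\pi^{-1}(t)$ is smooth and connected for $t\ne0$, $X_0$ is reduced, and $(\X,X_0)$ is log canonical. After a base change, any algebraic family of canonically polarized manifolds over a punctured curve can be completed in this way.

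Let $Z_1,\dots,Z_N$ be the components of $X_0$ and $\Sigma={\rm Sing}(X_0)$. At a general point of an $(n-1)$-dimensional component $D$ of $\Sigma$, the family has the form $\{uv=t^{m_D}\}\times{\bf C}^{n-1}$. For $i\neq j$ put
\[
V_i=K^n\cdot Z_i,\qquad w_{ij}=\sum_{D\subset Z_i\cap Z_j}\frac{K^{n-1}\cdot D}{m_D},
\]
and for $a,c\in{\bf R}^N$ put
\[
\langle a,c\rangle=\sum_iV_ia_ic_i,\qquad Q(a,c)=\sum_{i<j}w_{ij}(a_i-a_j)(c_i-c_j).
\]
Let $\mu_0\le\cdots\le\mu_{N-1}$ be the eigenvalues of $Q$ relative to $\langle\ ,\ \rangle$. Since $X_0$ is connected in codimension one, $\mu_0=0$ and the others are positive.

Following Tian (\cite{Ti}), Ruan (\cite{Ru}) described the K\"ahler-Einstein metric $\omega_t$ of $X_t$ up to quasi-isometry under two assumptions:

\medskip
(1) $\X$ is smooth;

(2) the $Z_i$ are smooth and cross normally.
\medskip

\noindent Without them, $\omega_t$ still converges on the regular part of $X_0$ to the metric of Berman-Guenancia (\cite{BG}), by work of Song (\cite{So}). This does not determine the small eigenvalues, which are governed by the collapsing regions near $\Sigma$. For the restriction to $X_t$ of a fixed K\"ahler metric on the total space, the order of the small eigenvalues was found by Dai-Yoshikawa (\cite{DY}) for curves and by Cao (\cite{Cao}) in general. Cao (\cite[Remark 3.10]{Cao}) states the expectation that the asymptotics known for hyperbolic surfaces also hold for K\"ahler-Einstein metrics in higher dimensions.

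We prove these asymptotics for all stable degenerations, with the exact constants. The proof has three steps. The first uses Ruan's potential $-\sum\log(\log\|s_i\|^2)^2$ as a barrier, and bounds the K\"ahler-Einstein potential by $C\log|\log|t||$. The second constructs approximate eigenfunctions from the ideals of the $Z_i$. Because the potential is so small, their energies can be computed with an algebraic metric in place of $\omega_t$. The third shows that an eigenfunction with small eigenvalue cannot concentrate near $\Sigma$. This step is the main point, since no model for $\omega_t$ is used there. We replace the factors of $\omega_t^n$ by the algebraic metric one at a time, and control each error on unit balls by means of the Ricci curvature.

\begin{theorem}\label{A}
Let $\pi:\X\to B$ be a stable degeneration of relative dimension $n$ whose central fibre has $N$ components. Let $\lambda_k(t)$ be the eigenvalues of $(X_t,\omega_t)$. Then
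\[
\lim_{t\to0}\ |\log|t||\,\lambda_k(t)=n\,\mu_k\qquad(0\le k\le N-1),
\]
and there is $c>0$ such that, for all small $t\neq 0$,
\[
\lambda_N(t)\ge\frac{c}{(\log|\log|t||)^{2n}} .
\]
\end{theorem}

In particular $X_0$ is reducible if and only if $\lambda_1(t)=O(1/|\log|t||)$. As an example, let a general pencil of hypersurfaces of degree $d\ge n+3$ in ${\bf CP}^{n+1}$ degenerate to $d$ general hyperplanes. Then $V_i=(d-n-2)^n$ and $w_{ij}=(d-n-2)^{n-1}$. Hence $|\log|t||\,\lambda_k(t)\to nd/(d-n-2)$ for $1\le k\le d-1$.

For curves, $\lambda_N(t)$ also stays away from zero. We do not prove this for every stable degeneration: theorem \ref{A} leaves room for a doubly logarithmic decay. Under assumptions (1) and (2) we prove it, in the following sharp form.

\begin{theorem}\label{B}
Assume (1) and (2), with $N\ge2$, and let $\omega_0$ be the complete K\"ahler-Einstein metric on $X_0\setminus\Sigma$. The spectrum of $\omega_0$ in $[0,\frac14)$ is discrete. List it with multiplicity as $\nu_0\le\nu_1\le\cdots$, and continue the list by $\frac14$ if it is finite. Then $\lambda_k(t)\to\nu_k$ for every $k$. In particular $\lambda_N(t)\to\nu_N>0$.
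\end{theorem}

Sections 2, 3 and 4 contain the three steps, and section 4 ends with the proof of theorem \ref{A}. Theorem \ref{B} is proved in section 5.

\medskip
\noindent{\bf Note of notation:} We write $\tau=|\log|t||$ and often $\omega=\omega_t$. The Riemannian Laplacian is $\Delta=2\tr_\omega\ddb$, and $d\mu=(2\pi)^{-n}\omega^n$. Positive constants $C,c$ do not depend on $t$, and $A\sim A'$ means $cA'\le A\le CA'$. We shrink $B$ when convenient.

\section{Construction of the background metric and the barrier}

Take sections $\Omega_k$ of a multiple $m_0K$ that embed $\X$ in ${\bf CP}^M\times B$, and put
\[
\hat V=\Big(\sum_k|\Omega_k|^2\Big)^{1/m_0},\qquad \chi=\ddb\log\hat V .
\]
Then $\chi$ is a multiple of the Fubini-Study form, and $\hat V$ restricts to a volume form $\hat V_t$ on $X_t$. The K\"ahler-Einstein metric is given by
\begin{equation}\label{ke}
\omega=\chi+\ddb\varphi,\qquad\omega^n=e^{\varphi}\hat V_t .
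\end{equation}

Theorem \ref{A} is trivial if $\Sigma$ is empty, so we assume it is not. Let $f:\Y\to\X$ be a log resolution of $(\X,X_0)$ and of the ideal of $\Sigma$, obtained by blowing up centres over $\Sigma$. There is an effective divisor $E=\sum e_iE_i$ with support $f^{-1}(\Sigma)$ such that $-E$ is $f$-ample. We identify $X_t$ with its preimage for $t\ne0$. Let $s_i$ be the section defining $E_i$, and set
\[
a_i=\log\|s_i\|^2,\qquad y=-\sum_ie_ia_i .
\]
We choose the Hermitian metrics and $\epsilon>0$ so that $\chi+i\,dt\wedge d\bar t-\epsilon\,\ddb y$ extends to a K\"ahler form $\omega_\Y$ on $\Y$. After scaling the metrics, all $-a_i$ are as large as we like. The function $y$ tends to infinity exactly at $\Sigma$. On $X_t$ we have
\[
y\le C\tau,\qquad \omega_\Y=\chi-\epsilon\,\ddb y\ge c\chi .
\]

The strict transforms of two different $Z_j$ are disjoint. Indeed their intersection would lie in some $E_i$, contrary to the normal crossing condition. So near a point of the central fibre of $\Y$ there are coordinates with $t=\prod_{j=0}^kz_j^{b_j}$ in which each of $z_1,\dots,z_k$ defines one of the $E_i$. On $X_t$ we use $z_1,\dots,z_n$ as local coordinates and write
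\[
\omega_{\log}=\sum_{j=1}^k\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2}+\sum_{j>k}i\,dz_j\wedge d\bar z_j .
\]

\begin{prop}\label{vol}
We have $\hat V_t\le C\omega_{\log}^n$ in each such chart, and $\chi^n\le Ce^{-cy}\hat V_t$.
\end{prop}
\pf Since $(\X,X_0)$ is log canonical, the pullback of $\Omega_k\otimes(dt/t)^{m_0}$ is a holomorphic multiple of the $m_0$-th power of $dz_0\cdots dz_n/(z_0\cdots z_k)$. Dividing by $(dt/t)^{m_0}$ gives the first inequality.

For the second, work near $p\in X_0$. Let $\sigma$ be a local generator of $m_0K$, and let $l_1,\dots,l_n$ be linear forms in affine coordinates of ${\bf CP}^M$. Write $(dl_1\wedge\cdots\wedge dl_n)^{m_0}=h\sigma$. The function $h$ is holomorphic off $\Sigma$, hence everywhere by normality, and it depends holomorphically on the $l_j$.

We claim that $h(p)=0$ if $p\in\Sigma$. It suffices to treat general $l_j$, for which $(l_1,\dots,l_n,t)$ is finite at $p$. If $h(p)\neq0$, this map is unramified outside a set of codimension two. The complement of such a set in a ball is simply connected, and $\X$ is normal. So the map is a local isomorphism, and $X_0$ is smooth at $p$, a contradiction.

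Thus $f^*h$ vanishes on every $E_i$, and $|h|\le Ce^{-cy}$. Finally, $\chi^n/\hat V_t$ is bounded by a constant times a finite sum of terms $|h|^{2/m_0}$. \eop

Estimates of the next type are due to Song-Sturm-Wang (\cite{SSW}) and Di Nezza-Guedj-Guenancia (\cite{DGG}). We give the short proof in the form we need. It combines Ruan's potential with the device, used in \cite{SSW}, of taking one more logarithm.

\begin{prop}\label{pot}
On $X_t$ we have $-3n\log y-C\le\varphi\le C$. In particular $|\varphi|\le C\log\tau$.
\end{prop}
\pf At a maximum of $\varphi$ we have $\omega\le\chi$. So $e^\varphi\le\chi^n/\hat V_t\le C$ there.

For the lower bound put $v=-\epsilon y-\sum_i\log a_i^2$. Then $-v\sim y$, and we may assume $-v\ge3n$. The forms $\ddb a_i$ are bounded by $C\omega_\Y$, and $|a_i|$ is large. Hence
\begin{align*}
\chi+\ddb v&=\omega_\Y-\sum_i\frac2{a_i}\ddb a_i+\sum_i\frac2{a_i^2}\dd{a_i}{a_i}\\
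&\ge\frac12\omega_\Y+\sum_i\frac2{a_i^2}\dd{a_i}{a_i}\ \ge\ \frac c{y^2}\,\omega_{\log}.
\end{align*}
In the last step we used $|a_i|\le y$, and that $\partial a_i-dz_j/z_j$ is smooth when $z_j$ defines $E_i$. For $\psi=-3n\log(-v)$ it follows that
\[
\chi+\ddb\psi\ge\frac{3n}{-v}(\chi+\ddb v)\ge\frac c{y^3}\,\omega_{\log}.
\]
By proposition \ref{vol}, $(\chi+\ddb\psi)^n\ge ce^\psi\hat V_t$. At a minimum of $\varphi-\psi$ we have $\omega\ge\chi+\ddb\psi$, so (\ref{ke}) gives $\varphi-\psi\ge-C$. \eop

\begin{prop}\label{thick}
For each $Y$ there is $C_Y$ with $C_Y^{-1}\chi\le\omega\le C_Y\chi$ on $X_t\cap\{y\le Y\}$. On $X_t\cap\{y\ge Y\}$ we have $\chi^n\le\delta(Y)\,\omega^n$, where $\delta(Y)\to0$ as $Y\to\infty$.
\end{prop}
\pf The two previous propositions give $\chi^n\le Cy^{3n}e^{-cy}\omega^n$, which is the second statement.

The Chern-Lu inequality (\cite{Y2}) for the embedding in ${\bf CP}^M$ reads $\frac12\Delta\log\tr_\omega\chi\ge-1-C\tr_\omega\chi$. Also $\frac12\Delta(\varphi+\epsilon y)=n-\tr_\omega\omega_\Y$. So for a large constant $A$,
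\[
\tfrac12\Delta\big(\log\tr_\omega\chi-A(\varphi+\epsilon y)\big)\ge\tr_\omega\chi-C .
\]
Since $\varphi+\epsilon y\ge-C$, the maximum principle gives $\tr_\omega\chi\le Ce^{A(\varphi+\epsilon y)}\le Ce^{Cy}$. On $\{y\le Y\}$ the family is smooth, so $\omega^n\le C\hat V_t\le C_Y\chi^n$ there. These two bounds give the first statement. \eop

\section{Construction of the approximate eigenfunctions}

For fixed $Y$ and small $t$, the set $X_t\cap\{y\le Y\}$ is the disjoint union of $N$ parts $U_j(Y)$, where $U_j(Y)$ lies near a compact subset of $Z_j\setminus\Sigma$. For functions $g_t$ on $X_t$ and $c\in{\bf R}^N$, we write $g_t\to c$ if
\[
\int_{U_j(Y)}|g_t-c_j|^2\chi^n\to0\qquad\text{for all }j\text{ and }Y .
\]
We use the same notation along sequences $t\to0$.

Let $m$ be a common multiple of the $m_D$. Each Weil divisor $mZ_i$ is Cartier outside an analytic set $S\subset\Sigma$ of dimension at most $n-2$. For a large multiple $l$ of $m_0$, choose sections $\sigma_{i,k}$ of $lK$ that generate ${\cal O}(lK-mZ_i)$, and put
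\[
\rho_i=\log\frac{\sum_k|\sigma_{i,k}|^2}{\hat V^l},\qquad
\gamma_i=l\chi+\ddb\rho_i,\qquad F_i=-\frac{\rho_i}{2m\tau}.
\]
The $F_i$ are archimedean versions of the model functions of non-archimedean geometry (\cite{BFJ}). The form $\gamma_i$ is closed and semipositive, and it extends smoothly to the blow-up of the ideal ${\cal O}(-mZ_i)$. This ideal contains $t^m$, so $-2m\tau-C\le\rho_i\le C$. Hence for $a\in{\bf R}^N$ the functions $F_a=\sum a_iF_i$ are uniformly bounded. Moreover $F_a\to a$, because the ideal is generated by $t^m$ along $Z_i\setminus\Sigma$ and by $1$ off $Z_i$.

\begin{prop}\label{alg}
Let $\gamma$ be $\chi$ or one of the $\gamma_i$. Then
\begin{equation}\label{mass}
\int_{X_t}\gamma\wedge\chi^{n-1}=\sum_j\int_{Z_j\setminus\Sigma}\gamma\wedge\chi^{n-1}.
\end{equation}
The numbers $B_{ij}=\int_{Z_j\setminus\Sigma}(\gamma_i-l\chi)\wedge\chi^{n-1}$ satisfy
\[
\sum_{i,j}B_{ij}a_ic_j=(2\pi)^nm\,Q(a,c).
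\]
\end{prop}
\pf On the normalized blow-up of ${\cal O}(-mZ_i)$, the smooth closed form $\gamma\wedge\chi^{n-1}$ has the same integral over all fibres, counted with multiplicity. The central fibre consists of the strict transforms of the $Z_j$, with multiplicity one, and of components mapping into $S$. On the latter $\chi^{n-1}=0$. This proves (\ref{mass}).

Let $j\ne i$. At a general point of $D\subset Z_i\cap Z_j$ we may assume $Z_i=\{u=t=0\}$ and $Z_j=\{v=t=0\}$. The ideal ${\cal O}(-mZ_i)$ is then generated by $u^{m/m_D}$, which vanishes on $Z_j$ to order $m/m_D$ along $D$. Apply the Poincar\'e-Lelong formula to $\rho_i$ on a resolution of $Z_j$ that principalizes this ideal, and pair with $\chi^{n-1}$. Divisors whose images have dimension at most $n-2$ do not contribute. As $\chi$ represents $2\pi c_1(K)$, we obtain
\[
0=B_{ij}+2\pi\sum_{D\subset Z_i\cap Z_j}\frac m{m_D}(2\pi)^{n-1}K^{n-1}\cdot D=B_{ij}+(2\pi)^nm\,w_{ij}.
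\]
Since $\gamma_i-l\chi$ is exact on $X_t$, (\ref{mass}) gives $\sum_jB_{ij}=0$. This determines $B_{ii}$ and proves the formula. \eop

\begin{prop}\label{lim}
Let $g_t$ be uniformly bounded Lipschitz functions with $g_t\to c$. Then
\[
\int_{X_t}g_t\,d\mu\to\sum_jV_jc_j,\qquad
\tau\int_{X_t}\langle\nabla F_a,\nabla g_t\rangle\,d\mu\to n\,Q(a,c).
\]
Moreover $\lim_{Y\to\infty}\limsup_{t\to0}|\mu(U_j(Y))-V_j|=0$ for each $j$.
\end{prop}
\pf Let $(\sigma,\hat\sigma)$ be one of the pairs of positive measures $(\omega^n,\chi^n)$ or $(\gamma\wedge\omega^{n-1},\gamma\wedge\chi^{n-1})$, with $\gamma$ as in proposition \ref{alg}. Then $\sigma-\hat\sigma=\ddb\varphi\wedge T$. Here $T$ is a closed semipositive form, and $\int_{X_t}\chi\wedge T$ is an intersection number independent of $t$.

Fix a smooth function $\eta:{\bf R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\eta_j$ be $\eta(y/Y)$ on $U_j(2Y)$ and zero elsewhere. The form
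\[
\Theta=\chi+\epsilon Y\,\ddb e^{-y/Y}=(1-e^{-y/Y})\chi+e^{-y/Y}\Big(\omega_\Y+\frac\epsilon Y\dd yy\Big)
\]
is positive and cohomologous to $\chi$ on $X_t$. It satisfies $\pm\ddb\eta_j\le(C/Y)\Theta$ with $C$ independent of $Y$. By proposition \ref{pot}, $|\varphi|\le C\log Y$ on the support of $\eta_j$. Therefore
\[
\Big|\int\eta_j(\sigma-\hat\sigma)\Big|=\Big|\int\varphi\,\ddb\eta_j\wedge T\Big|\le\frac{C\log Y}Y\int\Theta\wedge T\le\frac{C\log Y}Y .
\]

Let $M_j$ be the integral of $\hat\sigma$ over $Z_j\setminus\Sigma$. Letting $t\to0$ and then $Y\to\infty$, we find that $\int\eta_j\sigma$ tends to $M_j$. For $\sigma=\omega^n$ this gives the last assertion. By (\ref{mass}), the total mass of $\sigma$ is $\sum M_j$, so $\int(1-\sum\eta_j)\sigma$ tends to zero in the same double limit. On the support of $\eta_j$ we have $\sigma\le C_Y\chi^n$ by proposition \ref{thick}. Since the $g_t$ are bounded, we conclude that $\int g_t\sigma\to\sum c_jM_j$.

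For $\sigma=\omega^n$ this is the first limit. For the second, integrate by parts:
\begin{align*}
\tau\int\langle\nabla F_a,\nabla g_t\rangle\,d\mu
&=-\frac{2n\tau}{(2\pi)^n}\int g_t\,\ddb F_a\wedge\omega^{n-1}\\
&=\frac n{(2\pi)^nm}\sum_ia_i\int g_t\,(\gamma_i-l\chi)\wedge\omega^{n-1}.
\end{align*}
The right side tends to $n(2\pi)^{-n}m^{-1}\sum B_{ij}a_ic_j$, which is $nQ(a,c)$ by proposition \ref{alg}. \eop

\section{Control of eigenfunctions via integration by parts}

Let $B_r(x)$ denote the geodesic balls of $\omega$, and put
\[
\ell=\ell(t)=1+\max_{x\in X_t}\ \mathop{\rm osc}_{B_1(x)}\varphi .
\]
Proposition \ref{pot} gives $\ell\le C\log\tau$.

We use two standard consequences of ${\rm Ric}\ge-1$, both with constants depending only on $n$. First, by volume comparison, $X_t$ can be covered by balls $B_{1/2}(x_\alpha)$ such that the balls $B_1(x_\alpha)$ have bounded overlap. Second (\cite{SC}), a nonnegative Lipschitz function with $\Delta u\ge-2u$ in the weak sense satisfies
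\begin{equation}\label{mv}
\sup_{B_{1/2}(x)}u^2\le\frac C{\Vol B_1(x)}\int_{B_1(x)}u^2\omega^n,
\end{equation}
where volumes are taken with respect to $\omega^n$. Neither statement needs a lower bound on the volume.

\begin{prop}\label{key}
If $\Delta g=-\lambda g$ on $X_t$ with $\lambda\le1$, then
\[
\Big|\int g^2\omega^n-\int g^2\chi^n\Big|\le C(n)\,\ell^n\sqrt\lambda\int g^2\omega^n .
\]
\end{prop}
\pf For $0\le j\le n-1$ put $T_j=\chi^j\wedge\omega^{n-1-j}$, and consider the positive measures
\[
m_j=\chi^j\wedge\omega^{n-j}\quad(0\le j\le n),\qquad q_j=\dd\varphi\varphi\wedge T_j .
\]
We first bound them on balls by the method of Chern-Levine-Nirenberg (\cite{CLN}). The only property of the cutoff that we use is its Lipschitz bound.

Fix $x$, and subtract a constant from $\varphi$ so that $-\ell\le\varphi\le0$ on $B_1(x)$. Let $r_j=1-j/2n$. Let $\eta$ be a cutoff equal to $1$ on $B_{r_{j+1}}(x)$, vanishing outside $B_{r_j}(x)$, with $\dd\eta\eta\le C\omega$. Write $M=m_j(B_{r_j}(x))$. Since $\ddb\varphi\le\omega$, integration by parts and the Cauchy-Schwarz inequality give
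\begin{align*}
\int\eta^2q_j&=-\int\varphi\eta^2\,\ddb\varphi\wedge T_j-2\int\varphi\eta\,\dd\eta\varphi\wedge T_j\\
&\le\ell M+C\ell\,M^{1/2}\Big(\int\eta^2q_j\Big)^{1/2}.
\end{align*}
Hence $\int\eta^2q_j\le C\ell^2M$. Next, $m_j-m_{j+1}=\ddb\varphi\wedge T_j$, so
\[
\int\eta^2m_{j+1}=\int\eta^2m_j+2\int\eta\,\dd\eta\varphi\wedge T_j\le C\ell M .
\]
By induction on $j$ we obtain
\begin{equation}\label{carl}
m_j(B_{1/2}(x))\le C\ell^j\Vol B_1(x),\qquad q_j(B_{1/2}(x))\le C\ell^{j+2}\Vol B_1(x).
\end{equation}

Both $|g|$ and, by Bochner's formula, $|\nabla g|$ satisfy the hypothesis of (\ref{mv}). Also $\dd gg\le|\nabla g|^2\omega$. Write $B_\alpha=B_{1/2}(x_\alpha)$ and $B'_\alpha=B_1(x_\alpha)$. Using (\ref{carl}) and then (\ref{mv}), we find
\begin{align*}
\Big|\int g^2(m_j-m_{j+1})\Big|&=2\Big|\int g\,\dd g\varphi\wedge T_j\Big|\\
&\le2\sum_\alpha\sup_{B_\alpha}|g|\,\sup_{B_\alpha}|\nabla g|\ m_j(B_\alpha)^{1/2}q_j(B_\alpha)^{1/2}\\
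&\le C\ell^{j+1}\sum_\alpha\Big(\int_{B'_\alpha}g^2\omega^n\Big)^{1/2}\Big(\int_{B'_\alpha}|\nabla g|^2\omega^n\Big)^{1/2}.
\end{align*}
By bounded overlap, the last line is at most $C\ell^{j+1}\sqrt\lambda\int g^2\omega^n$. Now sum over $j$. \eop

\begin{prop}\label{tight}
Consider a sequence $t\to0$ and eigenfunctions $g_{0,t},\dots,g_{k,t}$ that are orthonormal in $L^2(d\mu)$. Suppose their eigenvalues are $o(\ell^{-2n})$. Then along a subsequence $g_{r,t}\to c^{(r)}$, where $c^{(0)},\dots,c^{(k)}$ are orthonormal for $\langle\ ,\ \rangle$.
\end{prop}
\pf Let $g_t$ be one of these eigenfunctions. Exhaust the connected manifold $Z_j\setminus\Sigma$ by relatively compact connected domains with smooth boundary, and transport them to $X_t$ by a smooth trivialization. By proposition \ref{thick}, the $g_t$ are bounded in $L^2(\chi^n)$ on each domain, and their gradients tend to zero in $L^2$. The Poincar\'e inequality gives a subsequence with $g_t\to c$.

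By proposition \ref{key}, $(2\pi)^{-n}\int g_t^2\chi^n\to1$. By proposition \ref{thick}, the set $\{y\ge Y\}$ contributes at most $\delta(Y)$ to this quantity. Letting $t\to0$ and then $Y\to\infty$ gives $\langle c,c\rangle=1$.

The last assertion of proposition \ref{lim} shows that $\int_{\{y\le Y\}}g_t^2d\mu$ tends to $\langle c,c\rangle=1$ in the same double limit. Hence
\[
\lim_{Y\to\infty}\limsup_{t\to0}\int_{\{y>Y\}}g_t^2\,d\mu=0 .
\]
So the inner products of the $g_{r,t}$ converge to those of the $c^{(r)}$. \eop

\noindent{\bf Proof of theorem \ref{A}:} Suppose that $\ell^{2n}\lambda_N(t)\to0$ along a sequence. Then proposition \ref{tight} produces $N+1$ orthonormal vectors in ${\bf R}^N$, which is impossible. Therefore
\begin{equation}\label{gap}
\lambda_N(t)\ge c\,\ell(t)^{-2n}\ge c\,(\log\tau)^{-2n}.
\end{equation}

Applying proposition \ref{lim} to $F_aF_b$ and to $F_b$ gives
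\[
\int F_aF_b\,d\mu\to\langle a,b\rangle,\qquad\tau\int\langle\nabla F_a,\nabla F_b\rangle\,d\mu\to nQ(a,b).
\]
By the min-max principle, $\limsup\tau\lambda_k(t)\le n\mu_k$ for $k\le N-1$.

For the reverse inequality fix $k\le N-1$, and take a sequence along which $\tau\lambda_k(t)\to\Lambda$. Since $\ell^{2n}/\tau\to0$, proposition \ref{tight} applies to the first $k+1$ eigenfunctions. Let $c=\sum x_rc^{(r)}$ and $g_t=\sum x_rg_{r,t}$. Truncate $g_t$ above and below at the levels $\pm\max_j|c_j|$, and call the result $\tilde g_t$. Then $\tilde g_t$ is uniformly bounded, $\tilde g_t\to c$, and
\[
\int|\nabla\tilde g_t|^2d\mu\le\int|\nabla g_t|^2d\mu\le\lambda_k(t)\langle c,c\rangle .
\]
By proposition \ref{lim} and the Cauchy-Schwarz inequality,
\[
nQ(c,c)=\lim\tau\int\langle\nabla F_c,\nabla\tilde g_t\rangle\,d\mu\le\big(nQ(c,c)\big)^{1/2}\big(\Lambda\langle c,c\rangle\big)^{1/2}.
\]
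Thus $nQ(c,c)\le\Lambda\langle c,c\rangle$ on a subspace of dimension $k+1$, and so $\Lambda\ge n\mu_k$. \eop

\section{The spectrum near a normal crossing degeneration}

We use Yau's Schwarz lemma (\cite{Y2}) in two forms. Let $M$ be a complete K\"ahler manifold with ${\rm Ric}=-\omega$. A holomorphic map from $M$ to the half plane of curvature $-1$ does not increase the metric. A holomorphic map from $M$ to a K\"ahler manifold of the same dimension with ${\rm Ric}=-\omega$ does not increase the volume form. In particular $M$ carries only one such complete metric.

\medskip
\noindent{\bf Example:} Let $k\ge1$ and $\kappa_1,\dots,\kappa_k\in[0,1]$. On ${\bf R}^k$ put $x_0=1-\sum_{i=1}^k\kappa_i(x_i-1)$, and let
\[
P=\{x_0,x_1,\dots,x_k>0\},\qquad T_P=\{\zeta\in{\bf C}^k:\ x=\zeta+\bar\zeta\in P\}.
\]
The tube $T_P$ is biholomorphic to a bounded pseudoconvex domain, so it has a complete K\"ahler-Einstein metric $\omega_P$ (\cite{MY}). By uniqueness, $\omega_P$ is invariant under imaginary translations. Hence $\omega_P=\ddb G$, where $G=G(x)$ satisfies $\det(G_{ij})=e^G$. For $k=1$ and $\kappa_1=0$ we have $G=\log(2/x_1^2)$. Limits of this kind in collapsing families were studied by Zhang (\cite{Zh}).

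\medskip
The next estimate is an elementary relative of the gradient identity for canonical barriers of convex cones (\cite{Hi}).

\begin{prop}\label{tube}
For the metric $\omega_P$ we have $\Delta G=2k$ and $|\nabla G|\le2k$.
\end{prop}
\pf The first statement follows from $\omega_P=\ddb G$. Each nonconstant $x_i$ defines a holomorphic map from $T_P$ to a half plane. The Schwarz lemma gives $2\,dx_i(v)^2\le x_i^2\,G_{pq}v^pv^q$ for $v\in{\bf R}^k$. So $G_{pq}v^pv^q<2$ implies $x+v\in P$.

For such $v$ and $0<s<1$, the homothety with ratio $s$ and centre $(x+v)/2$ maps $T_P$ into itself. The Schwarz lemma for volumes gives
\[
G(x+(1-s)v)+2k\log s\le G(x).
\]
Letting $s\to1$, we obtain $dG(v)\le2k$. The supremum of $dG(v)$ over these $v$ is $(2G^{pq}G_pG_q)^{1/2}=|\nabla G|$. \eop

From now on assume (1) and (2). Fix Hermitian metrics on the bundles ${\cal O}(Z_i)$, and let $b_i\ge2$ be minus the logarithm of the squared norm of the section defining $Z_i$. Then $\sum b_i-2\tau$ is a smooth function on $\X$. We use two results of Ruan (\cite[theorems 1.1 and 4.2]{Ru}). The metrics $\omega_t$ converge smoothly to $\omega_0$ on compact subsets of $X_0\setminus\Sigma$, and uniformly in $t$,
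\begin{equation}\label{qi}
\omega_t\sim\chi+\sum_i\frac{\dd{b_i}{b_i}}{b_i^2}.
\end{equation}
In particular $|\nabla\log b_i|\le C$. Let $\varrho$ be the logarithm of the second largest of the $b_i$. It is uniformly Lipschitz, and it tends to infinity exactly at $\Sigma$.

Take a sequence $t\to0$ and points $p_t\in X_t$ with $\varrho(p_t)\to\infty$. Put $\beta_i=b_i(p_t)$. Pass to a subsequence and number the components from $0$, so that the following hold:

\medskip
(a) $\beta_0$ is the largest of the $\beta_i$;

(b) $\beta_0,\dots,\beta_k\to\infty$ for some $k\ge1$, and the other $\beta_j$ stay bounded;

(c) $\beta_i/\beta_0\to\kappa_i$ for $1\le i\le k$.
\medskip

\noindent Let $W$ be the complement in $Z_0\cap\cdots\cap Z_k$ of the other components. By adjunction and \cite{Kob}, it carries a complete K\"ahler-Einstein metric $\omega_W$ of finite volume. Near a point of $W$ choose coordinates $(z_0,\dots,z_k,w)$ with $t=z_0\cdots z_k$, where $z_i$ defines $Z_i$. Then $w$ and
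\[
\zeta_i=-\beta_i^{-1}\log z_i\qquad(1\le i\le k)
\]
are coordinates on a covering of an open subset of $X_t$.

\begin{prop}\label{model}
Along a subsequence, in these coordinates, $\omega_t\to\omega_P+\omega_W$ and $b_i/\beta_i\to x_i$ for $0\le i\le k$. The convergence is smooth, and uniform over compact subsets of $P\times W$.
\end{prop}
\pf Over a compact subset of $P\times W$, the functions $z_0,\dots,z_k$ tend to zero together with all their derivatives in $(\zeta,w)$. Indeed each $z_i$ is exponentially small in $\beta_i$, and its derivatives are bounded by $|z_i|$ times powers of $\beta_i$. For $1\le i\le k$, $b_i+\log|z_i|^2$ is smooth on the chart, so $b_i/\beta_i\to x_i$. The identity for $\sum b_i$ then gives $b_0/\beta_0\to x_0$.

The right side of (\ref{qi}) therefore converges to the product of $\sum_{i=0}^kx_i^{-2}\dd{x_i}{x_i}$ with a metric of Poincar\'e type on $W$. This product is complete on $T_P\times W$. By (\ref{qi}) and interior regularity for K\"ahler-Einstein metrics, $\omega_t$ subconverges smoothly in each chart.

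The metric $\omega_t$ has period $2\pi\sqrt{-1}/\beta_i$ in $\zeta_i$, so each limit is invariant under imaginary translations. A change of chart alters $\zeta_i$ by $O(1/\beta_i)$, and alters $w$ by a coordinate change of $W$ up to exponentially small terms. So the local limits patch to a complete K\"ahler-Einstein metric on $T_P\times W$. By uniqueness it is $\omega_P+\omega_W$. \eop

\begin{prop}\label{quarter}
(i) For every $\Lambda<\frac14$ there are $R_0,t_0>0$ with the following property. If $0<|t|<t_0$ and $g$ is a Lipschitz function on $X_t$ vanishing on $\{\varrho\le R_0\}$, then $\int|\nabla g|^2d\mu\ge\Lambda\int g^2d\mu$.

(ii) For every $r$, $\limsup_{t\to0}\lambda_r(t)\le\frac14$.
\end{prop}
\pf (i) Suppose not. Then there are $t\to0$ and functions $g_t$ with Rayleigh quotient less than $\Lambda$, on whose supports $\varrho\to\infty$ uniformly.

Choose functions $\xi_\alpha$ of the variables $\log b_i$ with $\sum\xi_\alpha^2=1$ and $\sum|\nabla\xi_\alpha|^2\le C/R^2$, such that every $\log b_i$ varies by at most $R$ on the support of each $\xi_\alpha$. We have
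\[
\sum_\alpha\int|\nabla(\xi_\alpha g_t)|^2d\mu=\int|\nabla g_t|^2d\mu+\sum_\alpha\int|\nabla\xi_\alpha|^2g_t^2\,d\mu .
\]
Fix $R$ with $\Lambda'=\Lambda+C/R^2<\frac14$. Some nonzero $h_t=\xi_\alpha g_t$ has Rayleigh quotient at most $\Lambda'$. Apply proposition \ref{model} with $p_t$ in the support of $h_t$. This support lies over a fixed compact subset of $P\times W$. On it, the function $G_t=G(b_1/\beta_1,\dots,b_k/\beta_k)$ satisfies $\Delta G_t\to2k$ and $|\nabla G_t|\le2k+o(1)$, by proposition \ref{tube}. Hence
\[
(2k-o(1))\|h_t\|^2\le\int h_t^2\Delta G_t\,d\mu=-2\int h_t\langle\nabla h_t,\nabla G_t\rangle d\mu\le(4k+o(1))\|h_t\|\,\|\nabla h_t\| .
\]
This gives $\Lambda'\ge\frac14$, a contradiction.

(ii) Take any sequence $t\to0$. Choose $p_t$ tending to a general point of an intersection $Z_0\cap Z_1$, with $\beta_1=\sqrt\tau$. Then $k=1$ and $\kappa_1=0$. For functions of $x=x_1$, the metric $\omega_P$ has $|\nabla u|^2=x^2u'^2$ and volume density proportional to $x^{-2}dx$.

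For compactly supported $\xi$ on ${\bf R}$, the function $x^{1/2}\xi(\log x)$ has Rayleigh quotient $\frac14+\int\xi'^2/\int\xi^2$. So there are $r+1$ such functions with disjoint supports and quotients as close to $\frac14$ as we like. Since $W$ has finite volume, a slowly varying cutoff in the variables $\log b_j$, $j>1$, has arbitrarily small Rayleigh quotient on $W$. Multiply the two, and substitute $b_1/\beta_1$ for $x$. This gives $r+1$ functions on $X_t$ with disjoint supports. By proposition \ref{model}, their quotients converge along a subsequence to those on the model. The min-max principle gives (ii). \eop

\noindent{\bf Proof of theorem \ref{B}:} The inequality in proposition \ref{quarter}(i) passes to the limit for compactly supported functions on $X_0\setminus\Sigma$. As $\{\varrho\le R_0\}$ is compact in $X_0\setminus\Sigma$, the essential spectrum of $\omega_0$ lies in $[\frac14,\infty)$. This proves discreteness. The kernel of the Laplacian of $\omega_0$ consists of the locally constant functions, so $\nu_N>0$.

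Since $\omega_0$ is complete, its eigenfunctions can be approximated in $H^1$ by compactly supported functions. Transporting these to $X_t$, and using proposition \ref{quarter}(ii) when $\nu_r=\frac14$, we obtain $\limsup\lambda_r(t)\le\nu_r$.

Conversely, suppose $\lambda_r(t)\to\lambda<\frac14$ along a sequence. Choose $\Lambda\in(\lambda,\frac14)$ and the corresponding $R_0$. Let $\xi$ be a cutoff that is $0$ on $\{\varrho\le R_0\}$ and $1$ on $\{\varrho\ge R_0+R\}$, with $|\nabla\xi|\le C/R$. Let $g$ be one of the first $r+1$ orthonormal eigenfunctions. Then
\[
\Lambda\int\xi^2g^2d\mu\le\int|\nabla(\xi g)|^2d\mu\le\lambda_r(t)\int\xi^2g^2d\mu+\frac C{R^2}.
\]
So the mass of $g^2$ on $\{\varrho\ge R_0+R\}$ is $O(R^{-2})$, uniformly along the sequence. By elliptic regularity, these eigenfunctions subconverge on compact sets to $r+1$ orthonormal $L^2$ eigenfunctions of $\omega_0$, with eigenvalues at most $\lambda$. Hence $\nu_r\le\lambda$. Since always $\nu_r\le\frac14$, we conclude that $\liminf\lambda_r(t)\ge\nu_r$. \eop

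\noindent{\bf Remark:} The first inequality in (\ref{gap}) holds for every stable degeneration. Thus $\lambda_N(t)$ stays away from zero whenever the oscillation of $\varphi$ on unit geodesic balls is bounded independently of $t$. A proof of this bound in general would remove the factor $(\log|\log|t||)^{-2n}$ from theorem \ref{A}.

\end{document}
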